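# Convergence of atomistic-to-continuum couplings without ghost forces in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in three dimensions every local energy based atomistic-to-continuum coupling without ghost forces is consistent. We also prove that a penalty on an interface layer of fixed width makes every such coupling stable near a stable atomistic solution. Convergence follows for nonlinear many-body potentials, crystals with defects, smooth or polyhedral interfaces, and finite elements of any order, with no stability assumption on the coupled model. The proofs rest on (i) a decaying vector potential for the interface stress, and (ii) a localized reflection argument.

## 1. Introduction

Atomistic-to-continuum methods use an atomistic model near the defects of a crystal and Cauchy–Born elasticity elsewhere; see [6] for a survey. Much of their development has aimed at removing *ghost forces*, the spurious forces that a homogeneous deformation produces at the interface. In three dimensions, Shapeev [17] and Makridakis, Mitsoudis and Rosakis [7] constructed energies without ghost forces for pair potentials. Ortner and Zhang [14] proposed a numerical construction for many-body potentials. These efforts rest on the expectation that a coupling without ghost forces approximates the atomistic model. Two questions stand between this expectation and a theorem.

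The first is whether absence of ghost forces implies a consistency estimate. Ortner [10] proved that it does in two dimensions. His proof uses the bond density lemma of [16] and a stream function, both planar tools, and to our knowledge the three dimensional case has remained open. A sharper estimate, of first order only at the interface, was obtained in [13] for particular planar nearest neighbour couplings.

The second question is stability. Ortner, Shapeev and Zhang [12] showed that a consistent interface can destabilize a stable crystal, and they studied a remedy, a penalty on second differences, for a scalar model with a flat interface. In [14] a large penalty is expected to work in general. Dedner, Ortner and Wu [1] note that the extension to corners is missing even in the plane. Accordingly, the sharp interface error estimates of [1, 3, 10] assume that the coupled model is stable, and that of [11] concerns planar pair interactions under a restriction on the solution. In three dimensions, convergence without such an assumption is known for blended methods [4, 5], which need a wide transition zone.

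We answer both questions for all local couplings on three dimensional Bravais lattices.

1. *Consistency.* Absence of ghost forces implies first order consistency for every Lipschitz interface. If the coupling also reproduces homogeneous energies locally, the first order error is confined to the interface (Theorem 4.1).
2. *Stability.* For a $C^1$ or polyhedral interface, a large penalty brings the stability constant arbitrarily close to the atomistic one. The penalized layer has a width that depends only on the interaction range (Theorem 5.1).
3. *Convergence.* The penalized coupling converges (Theorem 6.1). For point defects the error is $O(\mathrm{DOF}^{-5/6})$ in the number of degrees of freedom. With local energy consistency it is $O(\mathrm{DOF}^{-1})$, and for smooth deformations of a lattice with spacing $\varepsilon$ the modelling error in the strain is $O(\varepsilon^2)$ away from the interface.

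In particular these results apply to the conforming bond volume coupling of [7], where $O(\varepsilon^2)$ was identified as the ideal accuracy in the continuum region. We assume a finite interaction range and exact integration, and we do not obtain an explicit value for the penalty parameter.

The idea of correcting the stress by a potential evaluated at the local strain is Ortner's [10]. Point reflection was used in [12] to build a stable coupling in one dimension. Splitting test functions to separate a defect from the coupling follows [3, 4]. The second order accuracy of the Cauchy–Born rule in the bulk is well known, see e.g. [8].

Section 2 introduces the couplings and their stresses. Section 3 proves the key estimate for divergence free fields, Lemma 3.1. Consistency, stability and convergence are treated in Sections 4, 5 and 6.

### 1.1. Notation

*Lattice functions.* We work on $\mathbb Z^3$ with unit spacing. A linear change of variables covers any Bravais lattice. Put $y_F(x)=Fx$. A deformation is a map $y=y_{F_0}+u:\mathbb Z^3\to\mathbb R^3$. We write $D_jv(\ell)=v(\ell+e_j)-v(\ell)$, $D_j^*$ for the adjoint, and $D^kv$ for the array of $k$-th differences.

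Either $u$ has period $N$ in each direction, and sums and norms are taken over a period, or $N=\infty$ and $Du\in\ell^2$. The space $\mathscr V$ of test functions consists of the periodic, respectively finitely supported, functions. The $\ell^p$ norm over the sites in $A$ is $\|\cdot\|_{p,A}$, and $p'$ is the dual exponent. A norm without subscript is the $L^2$ norm.

Lattice functions are identified with their piecewise affine interpolants on the type A triangulation of [7], in which the six tetrahedra of a cell share the diagonal $(1,1,1)$. This triangulation is invariant under lattice translations and under $x\mapsto -x$. Each tetrahedron has exactly one edge parallel to each $e_j$, so $\|\nabla v\|=\|Dv\|_2$.

Fix an integer $r\ge1$ and put $[g](x)=\max_{|\ell-x|\le4r}|g(\ell)|$. By [4, §2.2], $y$ also has a $C^{2,1}$ interpolant $\tilde y$ with
$$|\nabla^j\tilde y|\le C[D^jy],\qquad j=1,2,3 .$$

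*Atomistic and Cauchy–Born energies.* Let $R=\{-r,\dots,r\}^3$. A *site potential* is a $C^3$ function of $(y(\rho))_{\rho\in R}$ that is unchanged when a constant is added to $y$, and whose second and third derivatives are bounded by a constant $M$. (As in [10], singularities at atomic collisions are cut off.) The subscript $\ell$ indicates evaluation on $y(\ell+\cdot)$, and primes denote variations.

The atomistic energy is $\Phi^a=\sum_\ell V^a_\ell$. At *defect sites*, $V^a_\ell$ is an arbitrary site potential. At all other sites it equals a fixed $V$ with the usual point symmetry
$$V(y^*)=V(y),\qquad y^*(\rho):=-y(-\rho).$$
The Cauchy–Born density and site energy are
$$W(F)=V(y_F),\qquad V^c_\ell(y)=\int_{\omega_\ell}W(\nabla y)\,dx,\qquad \omega_\ell=\ell+(-\tfrac12,\tfrac12)^3 .$$
Note that $V^c$ is point symmetric too. When $N=\infty$, only variations of energies are used.

*Regions.* Let $\Omega_0\subset B(0,1)$ be open with Lipschitz boundary, of any topology. The atomistic region is $\Omega_a=K\Omega_0$, where $K$ is large and $N\ge8K$. The continuum region $\Omega_*$ is its complement, and $\Gamma=\partial\Omega_a$. We set
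$$\Sigma_t=\{x:\operatorname{dist}(x,\Gamma)\le t\},\qquad S_t=\Sigma_t\cap\mathbb Z^3,\qquad S=S_{12r}.$$
Defect sites lie in $\Omega_a\setminus\Sigma_{30r}$. Constants may depend on $r$, $M$ and $\Omega_0$, but never on $K$ or $N$.

## 2. Coupled energies and their stresses

A *coupling* is an energy $\Phi=\sum_\ell V_\ell$ with $V_\ell=V_\ell^a$ in $\Omega_a\setminus S_r$, $V_\ell=V_\ell^c$ in $\Omega_*\setminus S_r$, and arbitrary site potentials $V_\ell$ on $S_r$. Put $U_\ell=V_\ell-V_\ell^a$ and $U=\Phi-\Phi^a$. The coupling is *free of ghost forces* if
$$U'(y_F)[v]=0\qquad\text{for all }F\text{ and all }v\in\mathscr V. \tag{P}$$
In a perfect crystal this says that $\Phi'(y_F)=0$. The coupling is *locally energy consistent* if
$$V_\ell(y_F)=W(F)\qquad\text{for all }F\text{ and all }\ell\in S_r. \tag{E}$$

**Remark 2.1.** These are the two conditions imposed in [14]. The energy of [7, Section 4] satisfies them as well. Indeed, the contribution of an interaction vector $\eta$ to that energy is the integral of a density. In the continuum region the density is $\phi_\eta(\nabla y\,\eta)$. In the atomistic region it is the mean, over the bond volumes containing $x$, of $\phi_\eta(y(\ell+\eta)-y(\ell))$ or $\phi_\eta(\nabla y^{\ell,\eta}\eta)$, according to the type of the bond volume.

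Let $V_\ell$ be the integral over $\omega_\ell$ of the sum of these densities. Each density equals $\phi_\eta(F\eta)$ at $y_F$, so (E) holds. Deep inside $\Omega_a$, $V_\ell$ is a point symmetric site potential for the pair energy. Condition (P) is [7, Proposition 4.1], whose proof applies to every $F$.

We now convert forces into stresses. A function $f$ on $R$ has *order* $k$ if $\sum_\rho f(\rho)q(\rho)=0$ for all polynomials $q$ of degree less than $k$.

**Lemma 2.1.** *There are linear maps $P_1,P_2,P_3$ such that, for every $f$ of order $1$ and every $v$,*
$$\sum_{\rho\in R} f(\rho)v(\rho)=\sum_j\sum_{\xi\in R}P_jf(\xi)\,D_jv(\xi). \tag{2.1}$$
*If $f$ has order $k$, then $P_jf$ has order $k-1$.*

*Proof.* Let $f[z]=\sum f(\rho)z^\rho$. Order $k$ means that $f[z]$ vanishes to order $k$ at $(1,1,1)$. Define $P_1f$, $P_2f$, $P_3f$ by the generating functions
$$\frac{f[z_1,z_2,z_3]-f[1,z_2,z_3]}{z_1-1},\qquad \frac{f[1,z_2,z_3]-f[1,1,z_3]}{z_2-1},\qquad \frac{f[1,1,z_3]}{z_3-1}.$$
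Then $f[z]=\sum_j(z_j-1)P_jf[z]$, which is (2.1). Each quotient lowers the order of vanishing by at most one. ∎

We apply $P=(P_1,P_2,P_3)$ componentwise to linear functionals on the stencil. Taking $v$ linear in (2.1) shows that $\sum_\xi Pf(\xi):G$ is the value of $f$ on $y_G$. For $x\in\mathbb Z^3$ define
$$\sigma(x;y)=\sum_\ell \big(PU_\ell'(y)\big)(x-\ell),\qquad b(x,F)=\sigma(x;y_F).$$
Then $\sigma(x;y)$ depends only on the values of $y$ in $x+2R$, and
$$U'(y)[v]=\sum_x\sigma(x;y):Dv(x). \tag{2.2}$$

**Lemma 2.2.** *Every coupling has the following properties.*

(a) *$\sigma=0$ in $\Omega_a\setminus S_{3r}$, and $|\sigma(x;y)-b(x,Dy(x))|\le C[D^2y](x)$ everywhere.*

(b) *In $\Omega_*\setminus S_{3r}$ we have $b=0$ and $|\sigma|\le C([D^3y]+[D^2y]^2)$.*

(c) *If* (E) *holds, the columns of $b$ are $b_j=\sum_kD_k^*m_{jk}$, where $m(x,F)$ vanishes off $S_{3r}$ and has bounded first and second derivatives in $F$.*

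(d) *For lattice functions $s,\varphi$ we have $\Phi''(y)[s,\varphi]=\sum_x\tau(x):D\varphi(x)$, where*
$$|\tau-W''(Dy)Ds|\le C\big([D^2y]\,|Ds|+[D^2s]+\mathbf 1_{S}|Ds|\big)$$
*at each $x$ such that $x+R$ contains no defect site. The same holds for $\Phi^a$.*

*Proof.* Part (a) follows from the definitions and the bound on second derivatives.

For (b), all sites that contribute to $\sigma(x;\cdot)$ carry the potential $U^c=V^c-V$. The functional $f_F=(U^c)'(y_F)$ vanishes on linear functions, because $U^c(y_F)=0$ for all $F$. It vanishes on even functions by point symmetry, because $y_F^*=y_F$ and $q^*=-q$ for even $q$. Hence
$$f_F\ \text{ and }\ (U^c)''(y_F)[y_G,\cdot\,]\ \text{ have order }3, \tag{2.3}$$
the second being a derivative of the first in $F$. In particular $b=\sum_\xi Pf_F(\xi)=0$.

Translate $x$ to $0$. On $2R$ we can write $y=\text{const}+y_F+q+O([D^3y])$, with $q$ a homogeneous quadratic of size $O([D^2y])$. By Taylor's theorem it suffices to show that
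$$\sum_\xi P\big((U^c)''(y_F)[q(\cdot-\xi),\cdot\,]\big)(\xi)=0 .$$
Write $q(\rho-\xi)=q(\rho)-\nabla q(\xi)\rho+q(\xi)$. The first term contributes the matrix representing $G\mapsto(U^c)''(y_F)[q,y_G]$, which is zero by point symmetry. The second contributes nothing, since $\nabla q(\xi)$ is linear in $\xi$ and $P((U^c)''(y_F)[y_G,\cdot\,])$ has order $2$. The third is constant in $\rho$.

For (c), condition (E) gives every $U'_\ell(y_F)$ order $2$. We may therefore set
$$m_{jk}(x,F)=\sum_\ell \big(P_kP_jU'_\ell(y_F)\big)(x-\ell).$$
The formula for $b_j$ is (2.1). Clearly $m=0$ in $\Omega_a\setminus S_{3r}$, and $m=0$ in $\Omega_*\setminus S_{3r}$ by (2.3).

For (d), take $\tau(x)=\sum_\ell P(V_\ell''(y)[s,\cdot\,])(x-\ell)$. Replace $s$ by $y_{Ds(x)}$ and then $y$ by $y_{Dy(x)}$. This costs the first two error terms, and the result is $O(|Ds|)$. Off $S_{3r}$ all contributing sites carry the same potential, $V$ or $V^c$, and the result is exactly $W''(Dy)Ds$. ∎

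## 3. Divergence free fields on the interface

By (2.2), condition (P) says that $b(\cdot,F)$ is divergence free for each constant $F$. The following lemma estimates what remains when $F$ varies in space. In it $\Sigma=\Sigma_{6r}$, and norms are restricted to $B(0,2K)$.

**Lemma 3.1.** *Let $b:\mathbb R^3\times\mathbb R^n\to\mathbb R^3$ and its $x$-derivatives be of class $C^1$. Suppose that $b=0$ for $x\notin\Sigma$, $\operatorname{div}_xb=0$ and $|\partial_Fb|\le1$. For Lipschitz functions $G$ and $v$, with values in $\mathbb R^n$ and $\mathbb R$, put*
$$I=\int b(x,G(x))\cdot\nabla v\,dx .$$

(a) *For $1\le p\le\infty$, $\ |I|\le C\|\nabla G\|_{L^p(\Sigma\cup\Omega_*)}\|\nabla v\|_{L^{p'}}$.*

(b) *Suppose also that $b_j=\sum_k\partial_{x_k}m_{jk}$, where $m$ has the same regularity, vanishes off $\Sigma$, and satisfies $|\partial_Fm|\le1$. Then, for $1<p\le\infty$,*
$$|I|\le C_p\|\nabla G\|_{L^p(\Sigma)}\|\nabla v\|_{L^{p'}} .$$

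*Proof.* *Localization.* Each point of $\Gamma$ is the centre of a cylinder $Z$, with radius and height comparable to $K$, in which $\Omega_a=\{x_3<g(x')\}$ after a rigid motion. The function $g$ has a bounded Lipschitz constant. The layer $\Sigma$ stays away from the top and bottom of $Z$, and it meets each vertical line in an interval of bounded length.

Take a partition of unity $\chi_i$ near $\Sigma$, with a bounded number of members and $|\nabla\chi_i|\le C/K$. Choose it so that each $\chi_i$ is supported in a ball centred on $\Gamma$ whose radius is a small fraction of that of $Z$. Let $\bar v$ be the mean of $v$ on $B(0,2K)$. Poincaré's inequality gives $\|\nabla(\chi_i(v-\bar v))\|_{L^{p'}}\le C\|\nabla v\|_{L^{p'}}$. So we may assume that $v$ is supported in one such ball.

Suppose that $b=\operatorname{curl}_xA$ near the support of $v$. The chain rule gives
$$\operatorname{curl}\big(A(x,G(x))\big)=b(x,G)+\sum_i\nabla G_i\times\partial_{F_i}A(x,G).$$
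Since curls are orthogonal to gradients,
$$|I|\le C\int|\partial_FA(x,G)|\,|\nabla G|\,|\nabla v|\,dx. \tag{3.1}$$

*A bounded potential.* Integrating upwards from the bottom of $Z$, set
$$A(x,F)=\int^{x_3}(b_2,-b_1,0)(x',s,F)\,ds .$$
Then $\operatorname{curl}_xA=b$, because $\operatorname{div}_xb=0$. Moreover $|\partial_FA|\le C$, and $A=0$ below $\Sigma$. Thus (3.1) proves (a).

*A decaying potential.* Above $\Sigma$ the field $A$ is horizontal, curl free and independent of $x_3$. Hence it equals $\nabla\psi(x',F)$ there, with $\psi(0,F)=0$. For $\alpha=1,2$ the hypothesis of (b) gives
$$\int b_\alpha\,dx_3=\sum_{\beta=1}^2\partial_\beta\int m_{\alpha\beta}\,dx_3 .$$
So each component of $\partial_F\nabla\psi$ is bounded, and it is also the divergence of a bounded planar field. Integration by parts shows that, for any fixed smooth $k$ supported in the unit disc,
$$\Big|\int\partial_F\nabla\psi(x'-t\xi,F)\,k(\xi)\,d\xi\Big|\le\frac{C}{1+t}. \tag{3.2}$$

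By mollifying $g$ at unit scale we find a smooth function $t(x)\ge0$ that vanishes on and below $\Sigma$, with $|\nabla t|\le C$ and $|t-(x_3-g)_+|\le C$. With $k_0$ a mollifier on the unit disc, define
$$\psi_1(x,F)=\int\psi(x'-t(x)\xi,F)\,k_0(\xi)\,d\xi,\qquad A_1=A-\nabla_x(\psi-\psi_1).$$
Near the support of $v$ the arguments of $\psi$ stay in the base of $Z$, and $\operatorname{curl}_xA_1=b$. Where $t=0$ we also have $\nabla t=0$, so $A_1=A$. Where $t>0$ we have $A_1=\nabla_x\psi_1$, whose $F$-derivative is a bounded combination of integrals of the form (3.2). Consequently
$$|\partial_FA_1|\le C(1+|x_3-g(x')|)^{-1}.$$

Now replace $G$ by $G_1(x')=\int_0^1G(x',g(x')+s)\,ds$. Poincaré's inequality on vertical intervals and the chain rule give
$$\|G-G_1\|_{L^p(\Sigma\cap Z)}+\|\nabla G_1\|_{L^p(dx')}\le C\|\nabla G\|_{L^p(\Sigma)} .$$
The first term controls the resulting change in $I$. Apply (3.1) to $A_1$ and $G_1$. Since $(1+|s|)^{-1}$ belongs to $L^p(\mathbb R)$ for $p>1$, Hölder's inequality proves (b). ∎

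## 4. Absence of ghost forces implies consistency

We measure the smoothness of $y$ by
$$\mathcal E^{1}_p(y)=\|D^2y\|_{p,\,S_{30r}\cup\Omega_*},\qquad \mathcal E^{2}_p(y)=\|D^2y\|_{p,\,S_{30r}}+\|D^3y\|_{p,\Omega_*}+\|D^2y\|^2_{2p,\Omega_*}.$$
Neither quantity involves the interior of the atomistic region.

**Theorem 4.1.** *Let $\Phi$ be a coupling that satisfies* (P)*. For every deformation $y$, every $v\in\mathscr V$ and $1\le p\le\infty$,*
$$|\Phi'(y)[v]-(\Phi^a)'(y)[v]|\le C\,\mathcal E_p^1(y)\,\|Dv\|_{p'} .$$
*If* (E) *also holds and $1<p\le\infty$, then $C\mathcal E^1_p$ may be replaced by $C_p\mathcal E^2_p$.*

*Proof.* We transfer $b$ to the continuum. Let $\zeta$ be a mollifier supported in $(-\frac14,\frac14)^3$, and put
$$\zeta_j(x)=\int_0^1\zeta(x-se_j)\,ds,\qquad \tilde b_j(x,F)=\sum_\ell b_j(\ell,F)\,\zeta_j(x-\ell).$$
By Lemma 2.2, $\tilde b$ is supported in $\Sigma_{6r}$. Since $\partial_j\zeta_j=\zeta-\zeta(\cdot-e_j)$, testing (P) with $\ell\mapsto\zeta(x-\ell)$ gives $\sum_j\partial_j\tilde b_j=0$. Under (E), Lemma 2.2(c) gives $\tilde b_j=\sum_k\partial_k\tilde m_{jk}$, where
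$$\tilde m_{jk}(x,F)=-\sum_\ell m_{jk}(\ell,F)\int_0^1\zeta_j(x-\ell-se_k)\,ds .$$

Let $v^\sharp=\sum_\ell v(\ell)\chi(\cdot-\ell)$, where the translates of $\chi$ form a smooth partition of unity and $\chi=1$ on $[-\frac14,\frac14]^3$. Then $\|\nabla v^\sharp\|_{L^{p'}}\le C\|Dv\|_{p'}$ and
$$\int\zeta_j(x-\ell)\,\partial_jv^\sharp\,dx=D_jv(\ell).$$
Near $\ell$, the difference $\nabla\tilde y-Dy(\ell)$ is bounded by nearby values of $|D^2y|$. Hence (2.2) and Lemma 2.2(a) yield
$$U'(y)[v]=\int\tilde b(x,\nabla\tilde y):\nabla v^\sharp\,dx+\sum_{x\in\Omega_*\setminus S_{4r}}\sigma:Dv+O\big(\|D^2y\|_{p,S}\|Dv\|_{p',S}\big). \tag{4.1}$$
Apply Lemma 3.1 to each row of $\tilde b$, with $G=\nabla\tilde y$. In the sum, Lemma 2.2 bounds $|\sigma|$ both by $C[D^2y]$ and by $C([D^3y]+[D^2y]^2)$. ∎

**Remark 4.1.** The second estimate can fail without (E). Let $\Omega_0$ have a face in the plane $x_3=0$. Take a smooth $\psi_0\ne0$ compactly supported in that face, and let $\psi=K^2\psi_0(\cdot/K)$. To a coupling satisfying (P) and (E) add the membrane energy
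$$\tfrac12\sum_{\ell_3=0}\ \sum_{\alpha,\beta\le2}a_{\alpha\beta}\,D_\alpha y\cdot D_\beta y,\qquad a=\begin{pmatrix}D_2^*D_2^*\psi&-D_1^*D_2^*\psi\\-D_1^*D_2^*\psi&D_1^*D_1^*\psi\end{pmatrix}.$$
The coefficients are bounded and $\sum_\beta D^*_\beta a_{\alpha\beta}=0$, so (P) persists. Take $y=KY(\cdot/K)$ and $v=Kw(\cdot/K)$ with $Y,w\in C_c^\infty(B(0,2))$. The first variation of the membrane energy is
$$-K^2\int(\operatorname{cof}\nabla^2\psi_0:\nabla_{x'}^2Y)\cdot w\,dx'+o(K^2),$$
and the integral is nonzero for suitable $Y$ and $w$. But $\mathcal E_2^2(y)\|Dv\|_2=O(K^{3/2})$.

## 5. Stability with an interface of fixed width

Following [12, 14], we consider the penalized energy
$$\Phi_\kappa(y)=\Phi(y)+\frac\kappa2\sum_{\ell\in S}|D^2y(\ell)|^2 .$$
The penalty is frame indifferent and produces no ghost forces. Theorem 4.1 remains valid for $\Phi_\kappa$, with constants depending on $\kappa$.

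We allow general functions in the continuum region, so as to include finite elements. Let $\Omega_f$ be the union of the lattice tetrahedra that meet $\Omega_a\cup\Sigma_{16r}$. An $H^1_{\rm loc}$ function is *admissible* if it agrees on $\Omega_f$ with a lattice function. Since $V^c_\ell$ is an integral, $\Phi_\kappa$ makes sense for such functions. Let $\mathscr V^+$ be the space of admissible functions that are periodic, respectively compactly supported.

For admissible $v$ define a lattice function by $\hat v(\ell)=v(\ell)$ if $\ell\in\Omega_f$, and $\hat v(\ell)=\int v\Psi_\ell$ otherwise. Here $\Psi_\ell$ is the nodal basis function. Then $\hat v=v$ on $\Omega_f$, and local Poincaré inequalities give
$$\|v-\hat v\|_{L^p}+\|\nabla\hat v\|_{L^p}\le C\|\nabla v\|_{L^p}. \tag{5.1}$$

**Theorem 5.1.** *Let $\Omega_0$ be $C^1$ or polyhedral, and let $\delta>0$. There are $\kappa_0,K_0,\eta>0$, depending only on $\delta,r,M,\Omega_0$, with the following property. Let $\Phi$ satisfy* (P)*, and let $K\ge K_0$ and $\kappa\ge\kappa_0$. Suppose that a deformation $y$ satisfies*
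$$\text{every site within distance }1/\eta\text{ of }\Omega_*\text{ is defect free and has }|D^2y|\le\eta, \tag{5.2}$$
$$(\Phi^a)''(y)[v,v]\ge\gamma\|\nabla v\|^2\qquad\text{for all }v\in\mathscr V, \tag{5.3}$$
*with $\gamma\ge0$. Then*
$$\Phi_\kappa''(y)[v,v]\ge(\gamma-\delta)\|\nabla v\|^2\qquad\text{for all }v\in\mathscr V^+ .$$

The idea is that a large penalty forces test functions to be locally affine on the interface layer. After a smooth part has been removed, only a normal slope survives. Along flat parts of the interface we control this slope by reflection. Edges are too thin a set to carry it.

We use two facts about Lipschitz boundaries. First, two points of $S_{10r}$ at distance $d\le cK$ are joined by a lattice path in $S$ of length at most $Cd$: go to $\Gamma$, follow $\Gamma$, and return. Second, integration along vertical lines in graph coordinates gives, for $1\le t\le\lambda\le cK$,
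$$\|g\|_{L^2(\Sigma_t)}^2\le Ct\big(\|g\|\,\|\nabla g\|+\lambda^{-1}\|g\|^2\big). \tag{5.4}$$
If the left side is restricted to a ball of radius $4\lambda$, the norms on the right may be restricted to the concentric ball of radius $C\lambda$.

*Proof of Theorem 5.1.* Subtract $\frac\gamma2\int_{\omega_\ell}|\nabla y|^2$ from every site potential. This preserves all structural assumptions, with a larger $M$ since $\gamma\le C$. It lowers both Hessians by $\gamma\|\nabla v\|^2$. So we may assume $\gamma=0$.

Write $H$, $H^a$, $H_\ell$ for the Hessians of $\Phi$, $\Phi^a$, $V_\ell$ at $y$, and $H(v)=H[v,v]$. If the theorem fails, there is a sequence of data with $K,\kappa\to\infty$ and $\eta\to0$, and of test functions with
$$\|\nabla v\|=1,\qquad H(v)+\kappa\|D^2v\|^2_{2,S}<-\delta .$$
Since $H$ is bounded, $\mu:=\eta+K^{-1}+\|D^2v\|_{2,S}\to0$. We shall show that $H(v)\ge-o(1)$ along the sequence, a contradiction.

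*Step 1. Choice of a scale.* Let $L_*\to\infty$ so slowly that $L_*^m\mu\to0$ for every $m$. In the $C^1$ case we also require that, on each ball of radius $5L_*$ centred on $\Gamma$, the signed distance to $\Gamma$ is within $1$ of the signed distance to a plane.

Let $s_L$ be the part of $\hat v$ with Fourier frequencies $|k|\le1/L$. By Plancherel's theorem,
$$\sum_{L\text{ dyadic}}\big(L^2\|D^2s_L\|_2^2+L^{-2}\|\hat v-s_L\|_2^2\big)\le C .$$
So the summand is $o(1)$ for some $L\in[\sqrt{L_*},L_*]$. Put $s=s_L$ and $u=v-s$. By (5.1), and by (5.4) applied to $Ds$,
$$\|\nabla s\|+\|\nabla u\|\le C,\quad \|D^2s\|_2=o(L^{-1}),\quad \|u\|=o(L),\quad \|\nabla s\|_{L^2(\Sigma_{CL})}=o(1). \tag{5.5}$$

*Step 2. Removal of the smooth part and the defects.* Let $\theta$ be a fixed smooth radial bump, rescaled to have support in $B(0,L)$. Normalize it so that its translates $\theta_z=\theta(\cdot-z)$ satisfy $L^{-3}\sum_{z}\theta_z(\ell)^2=1$, the sum being over lattice sites. Let $E$ be the set of sites within distance $2L$ of $\Omega_*$, and define
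$$\beta^2=L^{-3}\sum_{z\in E}\theta_z^2,\qquad \alpha^2=L^{-3}\sum_{z\notin E}\theta_z^2 .$$
The triangle inequality in $\ell^2$ gives $|D\alpha|\le C/L$. The lattice function $\alpha u$ is supported at distance at least $L$ from $\Omega_*$, where $H=H^a$. By (5.5),
$$\sum_\ell\alpha(\ell)^2H_\ell(u)=H^a(\alpha u)+o(1).$$

Next, $H(s)=H^a(s)+o(1)$. Indeed, the interface sites contribute $o(1)$ to the difference by (5.5). The continuum sites contribute $O(\eta+\|D^2s\|_2)$, since $(U^c)''(y_F)[y_G,y_G]=0$.

Finally let $\varphi=u-\alpha u$, which is supported within distance $4L$ of $\Omega_*$. Lemma 2.2(d) and summation by parts give
$$H[s,\hat\varphi]=\sum_x W''(Dy)Ds:D\hat\varphi+o(1)=O\big((\eta+\|D^2s\|_2)\|\hat\varphi\|_2\big)+o(1)=o(1).$$
The remaining part is $H[s,\varphi-\hat\varphi]=\int W''(\nabla y)\nabla s:\nabla(\varphi-\hat\varphi)$. Replace the first factor by the interpolant of $W''(Dy)Ds$ and integrate by parts. By (5.1) this part is $O(\eta+\|D^2s\|_2)$. Altogether,
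$$H(v)=H^a(s+\alpha u)+\sum_\ell\beta(\ell)^2H_\ell(u)+o(1).$$

The first term is nonnegative. In the second we freeze coefficients on the support of each $\theta_z$, at total cost $O(\eta L)$. With $F_z=Dy(z)$, it remains to prove that
$$\mathcal Q(w):=L^{-3}\sum_{z\in E}\sum_\ell\theta_z(\ell)^2\,V_\ell''(y_{F_z})[w_z,w_z]\ \ge\ -o(1) \tag{5.6}$$
for the family $w_z=u$.

Let $B_z=B(z,C_1L)$, with $C_1$ a large constant. Call a family of numbers $e_z$ *small* if $L^{-3}\sum_z|e_z|=o(1)$. Call a family of admissible functions $w_z$ *negligible* if $\|\nabla w_z\|^2_{L^2(B_z)}+L^{-2}\|w_z\|^2_{L^2(B_z)}$ is small. Our family satisfies
$$L^{-3}\sum_z\|\nabla w_z\|_{L^2(B_z)}^2\le C,\qquad L^{-2}\|w_z\|^2_{L^2(B_z)}\text{ is small}. \tag{5.7}$$
Adding a negligible family preserves (5.7) and changes $\mathcal Q$ by $o(1)$.

*Step 3. The two homogeneous models.* Let $A_\ell$ and $A^c_\ell$ be the Hessians of $V$ and $V^c$ at $y_{F_z}$, acting on the stencil at $\ell$. We claim that
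$$\sum_\ell A_\ell(w)\ge-o(1)\|\nabla w\|^2$$
for all finitely supported $w$ on $\mathbb Z^3$, uniformly in $z\in E$. Otherwise, choose offending sites $z$ and a subsequence along which the matrices $V''(y_{F_z})$ converge. Translating any fixed $w$ to $z$ and using (5.2) and (5.3), we see that the limiting form is nonnegative. The best constant is continuous in the matrix, so this is a contradiction.

Testing with $\lambda w(\cdot/\lambda)$, for smooth $w$ and $\lambda\to\infty$, gives the same inequality for $\int W''(F_z)[\nabla w,\nabla w]$ on $H^1(\mathbb R^3)$. It therefore gives the Legendre–Hadamard bound
$$W''(F_z)[a\otimes n,a\otimes n]\ge-o(1)|a|^2,\qquad |n|=1. \tag{5.8}$$

Let $\vartheta$ be a finitely supported lattice function with $|\vartheta|\le C$ and $|D\vartheta|\le C/L$. Applying these inequalities to $\vartheta w$, we obtain
$$\sum_\ell\vartheta(\ell)^2A_\ell(w)\ge-o(1)\|\nabla w\|^2-C\big(L^{-1}\|w\|\,\|\nabla w\|+L^{-2}\|w\|^2\big), \tag{5.9}$$
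and likewise for $A^c_\ell$. The norms are taken over the $4r$-neighbourhood of the support of $\vartheta$. For a family satisfying (5.7), the right side is small. This settles the terms of (5.6) with $\operatorname{dist}(z,\Gamma)>2L$.

*Step 4. Affine values on the layer.* From now on $\operatorname{dist}(z,\Gamma)\le2L$. Let $\bar s_z$ be the mean of $s$ on $B_z$. By (5.5) and Poincaré's inequality, the family $s-\bar s_z$ is negligible. So we may take $w_z=v-\bar s_z$.

Let $T_z=S_{10r}\cap B(z,3L)$, a set of at least $cL^2$ sites. Let $x_0$ be a site within distance $1$ of a point of $\Gamma$ nearest to $z$, and put
$$p_z(x)=w_z(x_0)+Dv(x_0)(x-x_0).$$
Summing twice along paths in $S$ gives $|w_z-p_z|\le CL^2\|D^2v\|_{2,S\cap B_z}$ on $T_z$. Since $L^m\mu\to0$ for every $m$, subtracting a negligible family of lattice functions makes $w_z=p_z$ on $T_z$. The local form of (5.4), together with (5.7), then shows that
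$$L^{-1}\|p_z\|^2_{2,T_z}\ \text{ is small.} \tag{5.10}$$

Call $z$ *flat* if, on $B(z,3L)$, the signed distance to $\Gamma$ (negative in $\Omega_a$) is within $1$ of a function $t(x)=x\cdot n-t_0$ with $|n|=1$. In the $C^1$ case every $z$ is flat. For a polyhedron, the other $z$ lie within distance $CL$ of an edge.

*Step 5. Edges.* Let $J$ be the set of sites of $S_{10r}$ within distance $CL$ of an edge, and let $d=L^6$. For $x\in J$, compare $Dv(x)$ with its values at the sites of $S_{10r}\cap B(x,d)$, of which there are at least $cd^2$. Using paths in $S$ we get
$$|Dv(x)|^2\le Cd^{-2}\|Dv\|^2_{2,S\cap B(x,d)}+Cd\,\|D^2v\|^2_{2,S\cap B(x,Cd)} .$$
A ball of radius $d$ contains at most $CL^2d$ points of $J$. Hence
$$\|Dv\|_{2,J}^2\le C(L^2/d+d^4\mu^2)=o(L^{-3}).$$

Each site serves as $x_0$ for at most $CL^3$ centres $z$. So, for the non-flat $z$, the linear parts $Dv(x_0)(x-x_0)$ form a negligible family. After subtracting them, (5.10) shows that the remaining constants are negligible too. We may thus assume $w_z=0$ on $T_z$. Then, on the support of $\theta_z$,
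$$V_\ell''(y_{F_z})[w_z,w_z]=A_\ell(w_z\mathbf 1_{\Omega_a})+A^c_\ell(w_z\mathbf 1_{\Omega_*}),$$
and (5.9) applies to both terms.

*Step 6. Flat parts.* Write $p_z=c_z+G_z(x-x_0)+a\,t(x)$, with $G_zn=0$ and $a=a_z\in\mathbb R^3$. The set $T_z$ lies in $\{|t|\le11r\}$ and contains all sites of $B(z,3L)$ with $|t|\le9r$. Therefore
$$L^2|a|^2\le C\|\nabla w_z\|^2_{L^2(B_z)},\qquad L^2|c_z|^2+L^4|G_z|^2\le C\big(\|p_z\|_{2,T_z}^2+L^2|a|^2\big).$$
The first bound shows that any quantity of size $o(L^2)|a|^2$ is small. The second bound and (5.10) show that $c_z+G_z(x-x_0)$ is negligible. We may thus assume
$$w_z=a\,t\qquad\text{on }\{|t|\le7r\}\cap B(z,2L).$$

Choose sites $x_\pm$ within distance $1$ of the points of the line $z+\mathbb Rn$ where $t=\pm4r$, and put $t_\pm(x)=(x-x_\pm)\cdot n$. We split the sum over $\ell$ in (5.6) into three parts.

The sites with $t_-\le0$ are atomistic. Define
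$$\tilde w=w_z-w_z(x_-),\qquad \vartheta=\theta_z\qquad\text{on }\{t_-\le0\},$$
and extend by $\tilde w(x)=-\tilde w(2x_--x)$ and $\vartheta(x)=\vartheta(2x_--x)$. Since $\theta$ is radial and $x_-$ is within distance $1$ of the line $z+\mathbb Rn$, we have $|D\vartheta|\le C/L$.

The function $a\,t_-$ is odd about $x_-$. So $\tilde w=w_z-w_z(x_-)$ on the whole stencil of each site under consideration. Point symmetry gives $A_{2x_--\ell}(\tilde w)=A_\ell(\tilde w)$, and hence
$$2\sum_{t_-(\ell)\le0}\theta_z^2A_\ell(w_z)=\sum_\ell\vartheta^2A_\ell(\tilde w)+\sum_{t_-(\ell)=0}\theta_z^2\,W''(F_z)[a\otimes n,a\otimes n].$$
The reflected family obeys the bounds (5.7) near the support of $\vartheta$, because $|w_z(x_-)|\le C|a|$. By (5.8) and (5.9), the right side is bounded below by a small quantity.

The sites with $t_+\ge0$ are continuum sites. They are treated in the same way, by reflection in $x_+$ and with $A^c_\ell$ in place of $A_\ell$.

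At each of the remaining $O(L^2)$ sites, $w_z$ is affine on the stencil, with gradient $G=a\otimes n$. These sites contribute
$$\sum\theta_z^2\,W''(F_z)[G,G]+\sum_{\ell\in S_r}\theta_z(\ell)^2\,U_\ell''(y_{F_z})[y_G,y_G].$$
The first sum is controlled by (5.8). For the second, differentiate (P) in $F$ and test with $\theta_z^2\,t\,a$:
$$\sum_\ell U_\ell''(y_{F_z})[y_G,\theta_z^2\,t\,a]=0 .$$
Third differences of $\theta_z^2t$ are $O(L^{-2})$. By (2.3), the $O(L^3)$ continuum sites therefore contribute $O(L|a|^2)$ to this identity. Each of the $O(L^2)$ interface sites contributes $\theta_z(\ell)^2U_\ell''(y_{F_z})[y_G,y_G]+O(|a|^2/L)$. So the second sum is $O(L|a|^2)$, which is small.

This proves (5.6) and the theorem. ∎

## 6. Convergence with high-order finite elements

Let $\mathcal T_h$ be a conforming, shape regular tetrahedral mesh that contains the tetrahedra of $\Omega_f$ and whose elements have diameter at least $1$. Let $X_h$ consist of the continuous functions that are affine on the elements in $\Omega_f$ and of degree at most $k$ on the others, as in [7, Section 6]. For $N<\infty$ these functions are periodic. For $N=\infty$ the mesh covers a bounded domain, outside which they vanish.

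For $N<\infty$ we also allow the *fully resolved model*, in which $\Omega_f$ is replaced by the whole period. In that case $X_h=\mathscr V$ and $\hat v=v$.

Let $y$ be an atomistic equilibrium under forces $f$, so that $(\Phi^a)'(y)[v]=\sum f\cdot v$ for all $v\in\mathscr V$. We seek $y_h\in y_{F_0}+X_h$ with
$$\Phi_\kappa'(y_h)[v]=\sum_\ell f(\ell)\cdot\hat v(\ell)\qquad\text{for all }v\in X_h. \tag{6.1}$$
We compare $\nabla y_h$ with the atomistic strain $\mathsf G$, defined as $\nabla y$ in $\Omega_f$ and $\nabla\tilde y$ outside. Let $\mathcal E_p$ denote $\mathcal E^2_p$ if (E) holds, and $\mathcal E^1_p$ otherwise. For $y_I\in y_{F_0}+X_h$ put
$$\varrho_p=\mathcal E_p(y)+\|\nabla y_I-\mathsf G\|_{L^p}.$$
Constants may now depend also on $\gamma$, $\kappa$, $k$ and the shape regularity.

**Theorem 6.1.** *Let $\Omega_0$ be $C^1$ or polyhedral, and let $\gamma>0$. There are $\kappa_0,K_0,\eta$ and, for each $\kappa\ge\kappa_0$, constants $p_0>2$ and $c,C>0$ such that the following holds for $K\ge K_0$ and every coupling that satisfies* (P)*.*

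*Let $y$ be an atomistic equilibrium satisfying* (5.2) *and* (5.3)*. Let $p=2$, or let $N<\infty$ and $2\le p\le p_0$. Suppose that $\varrho_p+\|\nabla y_I-\mathsf G\|_{L^\infty}\le c$ for some $y_I$. Then* (6.1) *has a solution $y_h$, with $\Phi_\kappa''(y_h)[v,v]\ge\frac\gamma4\|\nabla v\|^2$ on $X_h$, such that*
$$\|\nabla y_h-\mathsf G\|_{L^2}\le C\varrho_2,\qquad \|\nabla y_h-\mathsf G\|_{L^p}+\|\nabla(y_h-y_I)\|_{L^\infty}\le C\varrho_p .$$

*Proof.* *The residual.* We first show that, for $2\le q\le4$ and $v\in X_h$,
$$\Big|\Phi_\kappa'(y_I)[v]-\sum f\cdot\hat v\Big|\le C\varrho_q\|\nabla v\|_{L^{q'}} . \tag{6.2}$$
Replacing $\nabla y_I$ by $\mathsf G$ causes an error within this bound. What remains is
$$(\Phi_\kappa-\Phi^a)'(y)[\hat v]+\int_{\Omega_f^c}W'(\nabla\tilde y):\nabla(v-\hat v)+\int_{\Omega_f^c}\big(W'(\nabla\tilde y)-W'(\nabla y)\big):\nabla\hat v .$$
Theorem 4.1 bounds the first term. The second equals $-\int g\cdot(v-\hat v)$, where $g=\mathbf 1_{\Omega_f^c}\operatorname{div}W'(\nabla\tilde y)$. By (5.1), both integrals are bounded by $C\mathcal E^1_q\|\nabla v\|_{L^{q'}}$. We must improve this to $\mathcal E_q^2$.

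Let $Qv=\sum_\ell(\int v\Psi_\ell)\Psi_\ell$. This operator has a bounded symmetric kernel $k(x,x')$ of finite range, and $Q1=1$. Hence
$$\int g\cdot(v-Qv)=\frac12\iint k(x,x')\,(g(x)-g(x'))\cdot(v(x)-v(x'))\,dx\,dx' .$$
At distance greater than $4$ from $\Omega_f$ we have $Qv=\hat v$ and $|\nabla g|\le C([D^3y]+[D^2y]^2)$. In the remaining layer we use $|g|\le C[D^2y]$ and local Poincaré inequalities. This bounds the second term.

For the third term, let $\omega$ be the union of the tetrahedra that contain the edge $(\ell,\ell+e_j)$. On $\omega$ we have $\partial_j\hat v=D_j\hat v(\ell)$. The set $\omega$ and its triangulation are symmetric about the midpoint of the edge. The interpolation error of a quadratic is even about that point, so its gradient has mean zero on $\omega$. Taylor expansion gives
$$\Big|\int_\omega W'(\nabla\tilde y)-W'(\nabla y)\Big|\le C\sup_\omega\big(|\nabla^3\tilde y|+|\nabla^2\tilde y|^2\big).$$
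For sets $\omega$ cut by $\partial\Omega_f$ we use the first order bound. This proves (6.2).

*The linearized problem.* Apply Theorem 5.1 with $\delta=\gamma/2$, and decrease $\eta$ and $c$ if necessary. Then $\Phi_\kappa''(y_I+e)$ is coercive on $X_h$, with constant $\gamma/4$, whenever $\|\nabla e\|_{L^\infty}$ is small. Put $H=\Phi_\kappa''(y_I)$. We claim that
$$\|\nabla e\|_{L^p}\le C\sup_{v\in X_h}\frac{H[e,v]}{\|\nabla v\|_{L^{p'}}}\qquad\text{for all }e\in X_h. \tag{6.3}$$
For $p=2$ this is coercivity.

For $N<\infty$ and $p>2$ we use the argument of Meyers [9]. Compose the Helmholtz projection onto periodic gradients with a Scott–Zhang projection [15] onto $X_h$. This gives a projection $\Pi$ of matrix fields onto $\nabla X_h$, uniformly bounded on $L^q$ for $4/3\le q\le4$. Regard $H$ as a form on gradients and define $T$ by
$$\int Tg:g'=H[\Pi g,\Pi g']+\int(g-\Pi g):(g'-\Pi g').$$
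Then $T$ is bounded on $L^4$, and it is bounded, symmetric and coercive on $L^2$. For a fixed small $\lambda>0$, the operator $I-\lambda T$ thus has norm less than $1$ on $L^2$. By the Riesz–Thorin theorem the same holds on $L^p$ for $2\le p\le p_0$, with uniform bounds. So $T$ is boundedly invertible there. Since $\int T\nabla e:g'=H[\nabla e,\Pi g']$, (6.3) follows.

*The nonlinear problem.* Define a map $e\mapsto e_1$ on $X_h$, modulo constants, by
$$H[e_1,v]=H[e,v]-\Phi_\kappa'(y_I+e)[v]+\sum f\cdot\hat v .$$
The inverse inequality gives $\|\nabla e\|_{L^\infty}\le C\|\nabla e\|_{L^p}$. By (6.2), (6.3) and the bound on third derivatives, this map is a contraction of a ball $\|\nabla e\|_{L^p}\le C\varrho_p$ when $c$ is small. Its fixed point gives $y_h=y_I+e$ and the second estimate.

Finally, coercivity along the segment from $y_I$ to $y_h$ and (6.2) give
$$\tfrac\gamma4\|\nabla e\|^2\le\big(\Phi_\kappa'(y_h)-\Phi_\kappa'(y_I)\big)[e]\le C\varrho_2\|\nabla e\| ,$$
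which is the first estimate. ∎

In the two applications below, $\Omega_0$ is $C^1$ or polyhedral and $\kappa\ge\kappa_0$ is fixed.

### 6.1. Point defects

Let $N=\infty$, $f=0$ and $0\in\Omega_0$. Suppose that there are finitely many defect sites and that the atomistic potentials are $C^5$. Let $y=y_{F_0}+u$ be an equilibrium satisfying (5.3) with $\gamma>0$. By [3, §2.2], after a constant is subtracted from $u$,
$$|D^ju(\ell)|\le C|\ell|^{-2-j}\qquad\text{for }0\le j\le3\text{ and large }|\ell|. \tag{6.4}$$
Take $k=2$, a computational domain of radius comparable to $K^2$, and mesh size comparable to $\max\{1,(|x|/K)^{3/2}\}$. The number of degrees of freedom is $\mathrm{DOF}\simeq K^3$.

**Corollary 6.2.** *For large $K$ and every coupling that satisfies* (P)*, problem* (6.1) *has a stable solution with*
$$\|\nabla y_h-\mathsf G\|_{L^2}\le C\,\mathrm{DOF}^{-5/6}.$$
*If* (E) *also holds, the bound is $C\,\mathrm{DOF}^{-1}$.*

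*Proof.* By (6.4), condition (5.2) holds for large $K$. Moreover $\mathcal E_2^1\le CK^{-5/2}$ and $\mathcal E_2^2\le CK^{-3}$. To obtain $y_I$, cut off $\tilde u$ smoothly at radius comparable to $K^2$ and interpolate. In $\|\nabla y_I-\mathsf G\|_{L^2}$, the truncation contributes $O(K^{-3})$, the elements touching $\Omega_f$ contribute $O(K^{-3})$, and the other elements contribute $O(K^{-7/2})$. The $L^\infty$ error tends to zero as well. Apply Theorem 6.1 with $p=2$. ∎

### 6.2. Smooth deformations

We now turn to the periodic setting of [7]. Let $\varepsilon=1/N$ and $K\simeq N$. Suppose that $y$ is an equilibrium satisfying (5.3), with $\gamma>0$ independent of $\varepsilon$. Suppose also that within a distance of order $K$ from $\Omega_*$ there are no defect sites and
$$|D^2y|\le C\varepsilon,\qquad|D^3y|\le C\varepsilon^2 . \tag{6.5}$$
The strain need not be small. We use the fully resolved model, so that only the modelling error is measured. Normalize $e=y_h-y$ to have mean zero, and let $e_\varepsilon(x)=\varepsilon e(x/\varepsilon)$ be the error on the unit torus.

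**Corollary 6.3.** *Let* (P) *and* (E) *hold. For small $\varepsilon$, problem* (6.1) *has a stable solution with*
$$\|\nabla e_\varepsilon\|_{L^2}\le C\varepsilon^{3/2},\qquad \|\nabla e_\varepsilon\|_{L^\infty}\le C\varepsilon^{1-2/p_0}.$$
*Suppose further that there are no defect sites and that* (6.5) *holds everywhere. Then, for any set $\mathcal O$ at a fixed positive distance from $\varepsilon\Gamma$,*
$$\|e_\varepsilon\|_{L^2}+\|\nabla e_\varepsilon\|_{L^2(\mathcal O)}\le C\varepsilon^2 .$$

*Proof.* Take $y_I=y$. Then $\varrho_p\le C\varepsilon^{1-2/p}$. This is only bounded for $p=2$, but it tends to zero for $p=p_0$. Theorem 6.1 gives $\|De\|_2\le C$ and $\|De\|_\infty\le C\varepsilon^{1-2/p_0}$. Rescaling yields the first two estimates.

For the last estimate we argue by duality. Put $E=\|e\|_2$, and let $\psi$ be the mean zero solution of $(\Phi^a)''(y)[\psi,v]=\sum e\cdot v$. Test with $\psi$ and with $D_j^*D_j\psi$, noting that the coefficients vary by $O(\varepsilon)$ between neighbouring sites. With the inequalities of Poincaré and Sobolev we obtain
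$$\varepsilon^2\|\psi\|_2+\varepsilon\|D\psi\|_2+\|D^2\psi\|_2\le CE,\qquad \|D\psi\|_\infty\le\|D\psi\|_6\le CE .$$
By (5.4),
$$\|D\psi\|_{2,S_{30r}}+\varepsilon\|\psi\|_{2,S_{30r}}\le CN^{1/2}E. \tag{6.6}$$

Let $U_\kappa=\Phi_\kappa-\Phi^a$. Expanding the identity $\Phi_\kappa'(y+e)[\psi]=(\Phi^a)'(y)[\psi]$ gives
$$E^2=-U_\kappa'(y)[\psi]-U_\kappa''(y)[\psi,e]+O\big(\|De\|_2^2\|D\psi\|_\infty\big).$$
The remainder is $O(E)$. By Lemma 2.2(d) and (6.6), the second term is $O(N^{1/2}E)$.

For the first term we use (4.1). The penalty, the bulk sum and the remainder in (4.1) are all $O(N^{1/2}E)$. Since $\tilde b$ is divergence free, the integral in (4.1) equals
$$-\sum_j\int\psi^\sharp\cdot\partial_F\tilde b_j(x,\nabla\tilde y)\,\partial_j\nabla\tilde y\,dx .$$
Insert $\tilde b_j=\sum_k\partial_k\tilde m_{jk}$ and integrate by parts once more. By (6.5) and (6.6), the result is at most
$$C\int_{\Sigma_{6r}}\big(\varepsilon|\nabla\psi^\sharp|+\varepsilon^2|\psi^\sharp|\big)\,dx\le CN^{1/2}E .$$
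Hence $E\le CN^{1/2}$, which means that $\|e_\varepsilon\|_{L^2}\le C\varepsilon^2$.

Finally, let $\chi$ be a cutoff that equals $1$ near $\mathcal O/\varepsilon$, vanishes on $S_{30r}$, and has $|D\chi|\le C\varepsilon$. The form $\bar H=\int_0^1\Phi_\kappa''(y+te)\,dt$ is coercive. Its matrix $\bar H_{xx'}$ is symmetric, bounded and of finite range, so
$$\bar H[\chi e,\chi e]-\bar H[e,\chi^2e]=-\frac12\sum_{x,x'}(\chi(x)-\chi(x'))^2\,e(x)\cdot\bar H_{xx'}e(x')=O(\varepsilon^2E^2)=O(\varepsilon).$$
By Lemma 2.2(a) and (b),
$$\bar H[e,\chi^2e]=-U_\kappa'(y)[\chi^2e]\le C\varepsilon^{1/2}\big(\|D(\chi e)\|_2+\varepsilon E\big).$$
Therefore $\|D(\chi e)\|_2\le C\varepsilon^{1/2}$, and rescaling gives $\|\nabla e_\varepsilon\|_{L^2(\mathcal O)}\le C\varepsilon^2$. ∎
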